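\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Cc}{C_{\sf comp}}
\DeclareMathOperator{\lev}{lev}

\title{Sum Computation in Multicast Networks: \\ Function Alignment by a Single Involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two transmitters share a linear deterministic network with two receivers, and both receivers want the modulo sum of the sources. Suh, Goela and Gastpar determined the computation capacity of the symmetric network by decomposing it into elementary subnetworks and designing codes for these case by case. We give a short proof of their theorem that uses no decomposition. A union bound supplies one linear codebook for both transmitters, and one involution of this codebook aligns the sum at both receivers. The same argument covers all unequal link strengths and all prime alphabets, and it also recovers their bounds for $L$ transmitters and $L$ receivers. A variant determines the capacity of every asymmetric two-transmitter two-receiver network, which they left open.
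\end{abstract}

\section{Introduction}

A receiver that wants only the sum of two sources can profit from interference, provided that matching source symbols arrive on top of each other. With two receivers this is harder to arrange, because signals that line up at one receiver are usually displaced at the other. Suh, Goela and Gastpar~\cite{SGG} measured the cost of this conflict in the Avestimehr-Diggavi-Tse (ADT) model~\cite{ADT}. Their main theorem states that a symmetric network with $n$ levels on the direct links and $m\neq n$ levels on the cross links has computation capacity $\min\{m,n,\frac23\max(m,n)\}$.

Most of their proof concerns achievability. A graph-coloring theorem first splits the network into subnetworks with $|m-n|=1$. These are sorted by their size modulo $3$, and two of the three classes need specially built vector codes, for the $(9,12)$ and $(12,15)$ networks. The rates are then added up in three ranges of $m/n$.

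In this paper, we replace all of these steps by two short lemmas. Let $\T$ be the shift by $|m-n|$ levels. We choose a linear codebook $U$ in which no nonzero codeword is erased by $\T$, and which contains no chain $u,\T u,\T^2u$ with $u\neq0$. A random subspace has these two properties up to the rates $\min(m,n)$ and $\frac23\max(m,n)$, respectively. Since there is no chain of length three, the pairs $u,\T u$ inside $U$ do not overlap, so one linear map can swap the two members of every pair. The second transmitter applies this map to its codeword, and both receivers can then decode.

The proof of the main theorem, converse included, is contained in Sections~\ref{sec:converse} and~\ref{sec:ach}. It uses only linear algebra, the union bound and basic entropy inequalities. Sections~\ref{sec:general} and~\ref{sec:L} are extensions, and the main theorem does not depend on them.

{\bf Related Work:} The closest work is~\cite{SGG}, together with its precursor~\cite{GSG} on linear codes. Our involution is a coordinate-free form of the swap of two levels in their code for the $(2,3)$ network. Our symmetric converses are their entropy argument, rearranged. The decomposition method is used again for two-way computation in~\cite{Shin}. Dong, Sun and Jafar~\cite{DSJ} study the degrees of freedom of the same demand over Gaussian MIMO networks, with linear transceivers for generic channel matrices; the shift matrices considered here are not generic. Computing a sum with a shared linear code goes back to K\"orner and Marton~\cite{KM} and, over channels, to Nazer and Gastpar~\cite{NG}. Avoiding a list of bad words by random parity checks is the standard Gilbert-Varshamov argument, and the lengths of alignment chains play a related role in interference networks~\cite{WGJ}. What we add is the chain condition on the codebook, its use to construct the alignment map, and the asymmetric capacity.

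\section{Model}
\label{sec:model}

Fix a prime $p$; the binary model is $p=2$. There are $L\geq2$ transmitters and $L$ receivers. The link from transmitter $i$ to receiver $j$ has $n_{ij}$ levels, and $q:=\max_{ij}n_{ij}$. A signal over $N$ channel uses is an element of $V:=\F_p^{q\times N}$, with one row for each level and one column for each use. Let $\G:V\to V$ move every row down by one, discarding the bottom row and inserting a zero row on top. Receiver $j$ observes
\begin{align*}
Y_j=\sum_{i=1}^L \G_{ij}X_i,\qquad \G_{ij}:=\G^{q-n_{ij}}.
\end{align*}
The map $\G_{ij}$ has rank $Nn_{ij}$. We call $\G_{ij}X_i$ a \emph{link signal}.

The sources $S_1,\dots,S_L$ are independent and uniform on $\F_p^K$. The input $X_i$ is an arbitrary function of $S_i$, and every receiver must estimate $S:=\sum_iS_i$. The computation capacity $\Cc$ is the supremum of the limits of $K/N$ over sequences of codes with $N\to\infty$ and vanishing error probabilities. Entropies are taken to base $p$.

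A network is \emph{symmetric} if $n_{ii}=n$ for all $i$ and $n_{ij}=m$ for all $i\neq j$. We then have $q=\max(m,n)$, and we write
\begin{align*}
d:=|m-n|,\qquad \T:=\G^d .
\end{align*}
Thus $\dim\ker\T=Nd$ and $q-d=\min(m,n)$, and $\T$ is nilpotent when $m\neq n$. For $L=2$, after exchanging the receivers if $m>n$, the network is
\begin{align}
\label{eq:sym}
Y_1=X_1+\T X_2,\qquad Y_2=X_2+\T X_1 .
\end{align}

\begin{definition}[\cite{SGG}]
For $L=2$, we call the network \emph{degenerate} when $n_{11}+n_{22}=n_{12}+n_{21}$, and \emph{non-degenerate} otherwise.
\end{definition}

We use two elementary facts. First, for $x\neq0$ let $\lev(x)$ be the index of the first nonzero row of $x$. Then $\lev(\G^ax)=\lev(x)+a$ whenever $\G^ax\neq0$, and nonzero signals with distinct values of $\lev$ are linearly independent. Second, if $f$ and $g$ are linear maps and $f(z)=0$ implies $g(z)=0$, then $f(z)$ determines $g(z)$.

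\section{Main Results}

\subsection{2-by-2 Network}

The first statement is the main theorem of~\cite{SGG}.

\begin{theorem}[Symmetric Network {\cite[Theorem 3]{SGG}}]
\label{thm:sym}
For $L=2$ and every prime $p$,
\begin{align*}
\Cc=\begin{cases}
\min\{m,n,\frac23\max(m,n)\}, & m\neq n;\\
n, & m=n.
\end{cases}
\end{align*}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:converse} for the converse and Section~\ref{sec:ach} for achievability.
\end{IEEEproof}

The method extends to arbitrary link strengths.

\begin{theorem}[General Network]
\label{thm:general}
For $L=2$, put
\begin{align*}
n_{\min}:=\min_{ij}n_{ij},\quad D:=\max\{n_{11}+n_{22},\,n_{12}+n_{21}\}.
\end{align*}
Then $\Cc=n_{\min}$ for degenerate networks, and $\Cc=\min\{n_{\min},D/3\}$ for non-degenerate networks.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:general}.
\end{IEEEproof}

\begin{remark}
The degenerate case is \cite[Theorem 1]{SGG}. The non-degenerate case implies the upper bound of \cite[Theorem 2]{SGG}, because $D\leq\max(n_{11},n_{21})+\max(n_{12},n_{22})$. For $(n_{11},n_{12},n_{21},n_{22})=(3,3,4,5)$, the bounds in~\cite{SGG} are $\frac83\leq\Cc\leq3$. Theorem~\ref{thm:general} gives $\Cc=\frac83$, confirming the conjecture made there that the upper bound can be loose. $\square$
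\end{remark}

\subsection{$L$-by-$L$ Network}

\begin{theorem}[{\cite[Theorem 4]{SGG}}]
\label{thm:L}
A symmetric $L$-by-$L$ network has $\Cc=n$ if $m=n$. If $m\neq n$, then
\begin{align*}
\min\Big\{m,n,\frac q2\Big\}\leq\Cc\leq\min\Big\{m,n,\frac{Lq}{2L-1}\Big\}.
\end{align*}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:L}.
\end{IEEEproof}

\section{Converse Proof of Theorem~\ref{thm:sym}}
\label{sec:converse}

Consider a code, for any $L$, whose error probabilities are at most $\lambda$. Fano's inequality gives
\begin{align}
\label{eq:fano}
I(S;Y_j)\geq K':=(1-\lambda)K-1\quad\text{for all } j.
\end{align}
To prove $\Cc\leq\rho$, it therefore suffices to show $K'\leq N\rho$.

The sum $S$ is independent of $\bar S_i:=(S_k)_{k\neq i}$, and $Y_j$ is a function of $\G_{ij}X_i$ and $\bar S_i$. Hence every link signal satisfies
\begin{align}
\label{eq:link}
K'\leq I(S;\G_{ij}X_i\,|\,\bar S_i)\leq H(\G_{ij}X_i)\leq Nn_{ij}.
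\end{align}
This is the cut-set bound $\Cc\leq\min_{ij}n_{ij}$.

Now consider~\eqref{eq:sym} with $m\neq n$. We have $Y_1-\T Y_2=(\I-\T^2)X_1$, and $\I-\T^2$ is invertible because $\T$ is nilpotent. So $(Y_1,Y_2)$ determines $X_1$, which is a link signal and is independent of $S$. By~\eqref{eq:link} and~\eqref{eq:fano},
\begin{align*}
K'&\leq H(X_1)=H(X_1|S)\leq H(Y_1,Y_2|S)\\
&\leq\sum_{j=1}^2\big[H(Y_j)-I(S;Y_j)\big]\leq2(Nq-K').
\end{align*}
Thus $\Cc\leq\frac23q$.

\section{Achievability Proof of Theorem~\ref{thm:sym}}
\label{sec:ach}

If $m=n$, every receiver observes $\sum_iX_i$, and uncoded transmission has rate $n$. Assume from now on that $m\neq n$.

\subsection{The Codebook}

Theorem~\ref{thm:sym} needs the next lemma for $t=3$. The case $t=2$ is used for Theorem~\ref{thm:L}.

\begin{lemma}
\label{lem:code}
Let $t\geq2$ divide $N$. There is a subspace $U\subseteq V$ with
\begin{align*}
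\dim U\geq N\min\Big\{m,n,\frac{t-1}{t}\,q\Big\}-1
\end{align*}
such that
\begin{enumerate}
\item[$(a)$] $\T$ is injective on $U$;
\item[$(b)$] if $u,\T u,\dots,\T^{t-1}u$ all lie in $U$, then $u=0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $c:=N\max\{d,q/t\}+1$, and let $U$ be the kernel of a uniformly random linear map $V\to\F_p^c$. Then $\dim U\geq Nq-c$, which is the stated bound. Any $k$ fixed linearly independent signals all lie in $U$ with probability $p^{-kc}$.

Since $\ker\T$ has $p^{Nd}$ elements, $(a)$ fails with probability at most $p^{Nd-c}\leq p^{-1}$. If $(a)$ holds and $u\neq0$ violates $(b)$, then $u,\T u,\dots,\T^{t-1}u$ are all nonzero, by $(a)$. They have distinct values of $\lev$, so they are linearly independent. There are at most $p^{Nq}$ choices of $u$, so this event has probability at most $p^{Nq-tc}\leq p^{-t}$. As $p^{-1}+p^{-t}<1$, some $U$ has both properties.
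\end{IEEEproof}

\subsection{The Alignment Map}

\begin{lemma}
\label{lem:swap}
Let $U$ satisfy $(a)$ and $(b)$ with $t=3$. There is a linear map $\sigma:U\to U$ with $\sigma^2=\I$ such that, for $x,y\in U$, the signal $x+\T y$ determines $x+\sigma y$.
\end{lemma}
\begin{IEEEproof}
Put $W:=\{w\in U:\T w\in U\}$. If $w$ and $\T w$ both lie in $W$, then $w,\T w,\T^2w\in U$, so $w=0$ by $(b)$. Hence $W\cap\T W=\{0\}$, and we can write $U=W\oplus\T W\oplus U_0$. By $(a)$, $\T$ maps $W$ bijectively onto $\T W$. So
\begin{align*}
\sigma(w+\T w'+u_0):=w'+\T w+u_0
\end{align*}
for $w,w'\in W$ and $u_0\in U_0$ defines a linear involution of $U$. If $x,y\in U$ and $x+\T y=0$, then $y\in W$, so $\sigma y=\T y$ and $x+\sigma y=0$. By linearity, $x+\T y$ determines $x+\sigma y$.
\end{IEEEproof}

\subsection{The Code}

Take $U$ from Lemma~\ref{lem:code} with $t=3$, let $K:=\dim U$, and identify $\F_p^K$ linearly with $U$. The transmitters send
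\begin{align*}
X_1=S_1,\qquad X_2=\sigma S_2 .
\end{align*}
By Lemma~\ref{lem:swap},
\begin{align*}
Y_1=X_1+\T X_2\quad&\text{determines}\quad X_1+\sigma X_2=S,\\
Y_2=X_2+\T X_1\quad&\text{determines}\quad X_2+\sigma X_1=\sigma S.
\end{align*}
Both receivers thus recover $S$ without error. The rate is at least $\min\{m,n,\frac23q\}-1/N$ for every multiple $N$ of $3$. Letting $N\to\infty$ proves Theorem~\ref{thm:sym}.

\section{Proof of Theorem~\ref{thm:general}}
\label{sec:general}

The bound $\Cc\leq n_{\min}$ follows from~\eqref{eq:link}. In a degenerate network, $n_{11}-n_{21}=n_{12}-n_{22}=:e$, and we may number the transmitters so that $e\geq0$. Write each source in the top $n_{\min}$ rows of a signal, and send $X_1=\G^eS_1$ and $X_2=S_2$. Then $Y_j=\G_{2j}S$, which determines $S$. So $\Cc=n_{\min}$.

For the rest of this section the network is non-degenerate. This hypothesis is used through the following claim.

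\begin{claim}
\label{cl:lev}
If $\G_{11}x=\G_{21}y\neq0$ and $\G_{12}x'=\G_{22}y'\neq0$, then $\lev(x)-\lev(x')\neq\lev(y)-\lev(y')$.
\end{claim}
\begin{IEEEproof}
The hypotheses give $\lev(x)-\lev(y)=n_{11}-n_{21}$ and $\lev(x')-\lev(y')=n_{12}-n_{22}$. These two numbers differ.
\end{IEEEproof}

\subsection{Proof of Upper Bound}

Let $Z$ be the signal on the weaker of the two links leaving transmitter $1$. It is a shift of both $\G_{11}X_1$ and $\G_{12}X_1$. If any inputs produce $Y_1=Y_2=0$, then Claim~\ref{cl:lev} with $x=x'=X_1$ and $y=y'=-X_2$ shows that one of these two signals vanishes, so $Z=0$. Hence $(Y_1,Y_2)$ determines $Z$. This holds for any numbering of the nodes.

Exchanging the receivers if necessary, assume $D=n_{11}+n_{22}$. Then $(n_{11}-n_{21})+(n_{22}-n_{12})>0$. Exchanging both the transmitters and the receivers if necessary, assume also $w:=n_{22}-n_{12}>0$. Now $n_{2j}-n_{1j}\leq w$ for $j=1,2$.

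Let $B$ consist of the top $w$ rows of $X_2$. All but the lowest $n_{1j}$ rows of $Y_j$ are functions of $B$, so $H(Y_j|B)\leq Nn_{1j}$. Since $B$ is independent of $S$, we have $I(S;Y_j|B)\geq K'$ by~\eqref{eq:fano}. Therefore $H(Y_j|S,B)\leq Nn_{1j}-K'$, and~\eqref{eq:link} yields
\begin{align*}
K'&\leq H(Z)=H(Z|S)\leq H(Y_1,Y_2|S)\\
&\leq H(B)+H(Y_1|S,B)+H(Y_2|S,B)\\
&\leq N(w+n_{11}+n_{12})-2K'=ND-2K'.
\end{align*}
Thus $\Cc\leq D/3$.

\subsection{Achievability Proof}

Let $R:=\min\{n_{\min},D/3\}$; we may assume $R>0$. For a large multiple $N$ of $3$, put $K:=NR-3$ and $c:=Nq-K$. Let $U_1,U_2$ be the kernels of two independent uniformly random linear maps $V\to\F_p^c$. For $j=1,2$, define
\begin{align*}
P_j:=\{(x,y)\in U_1\times U_2:\G_{1j}x=\G_{2j}y\}.
\end{align*}
We show that, with positive probability, all of the following hold:
\begin{enumerate}
\item[$(i)$] each $\G_{ij}$ is injective on $U_i$;
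\item[$(ii)$] $(x,y)\in P_1$ and $(x',y)\in P_2$ imply $y=0$;
\item[$(iii)$] $(x,y)\in P_1$ and $(x,y')\in P_2$ imply $x=0$.
\end{enumerate}

Property $(i)$ fails with probability at most $\sum_{ij}p^{N(q-n_{ij})-c}\leq4p^{-3}$. A triple $(x,y,x')$ violating $(ii)$ lies in the kernel of
\begin{align*}
\begin{bmatrix}\G_{11}&-\G_{21}&0\\0&-\G_{22}&\G_{12}\end{bmatrix}.
\end{align*}
The first two block columns form a block triangular matrix, of rank at least $N(n_{11}+n_{22})$. Likewise the last two have rank at least $N(n_{21}+n_{12})$. So the kernel has at most $p^{N(3q-D)}$ elements.

If $(i)$ holds, a violating triple has $\G_{21}y\neq0$ and $\G_{22}y\neq0$. Then $x$ and $x'$ are linearly independent, by Claim~\ref{cl:lev} with $y'=y$. A fixed triple with $x,x'$ linearly independent and $y\neq0$ lies in $U_1\times U_2\times U_1$ with probability $p^{-3c}$. Hence the probability that $(i)$ holds and $(ii)$ fails is at most $p^{N(3q-D)-3c}=p^{3K-ND}\leq p^{-9}$. Exchanging the transmitters gives the same bound for $(iii)$. The total is at most $4p^{-3}+2p^{-9}<1$.

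Fix $U_1,U_2$ with all three properties. Replace them by subspaces of dimension exactly $K$, which preserves the properties. By $(i)$, $P_j$ is the graph of an isomorphism from a subspace $W_j\subseteq U_1$ onto a subspace $W_j'\subseteq U_2$. By $(iii)$ and $(ii)$, $W_1\cap W_2=\{0\}$ and $W_1'\cap W_2'=\{0\}$. The two isomorphisms therefore extend to a single isomorphism $\sigma:U_1\to U_2$.

Identify $\F_p^K$ with $U_1$, and send $X_1=S_1$ and $X_2=\sigma S_2$. If $Y_j=0$, then $(S_1,-\sigma S_2)\in P_j$, so $\sigma S_1=-\sigma S_2$ and $S=0$. By linearity, each $Y_j$ determines $S$. The rate $R-3/N$ tends to $R$, which proves Theorem~\ref{thm:general}.

\section{Proof of Theorem~\ref{thm:L}}
\label{sec:L}

The bound $\Cc\leq\min(m,n)$ follows from~\eqref{eq:link}, and uncoded transmission attains it when $m=n$. Let $m\neq n$.

\subsection{Achievability Proof}

Take $U$ from Lemma~\ref{lem:code} with $t=2$, identify $\F_p^K$ with $U$, and send $X_i=S_i$. Receiver $j$ observes $x+\T y$, where $(x,y)=(S_j,S-S_j)$ if $m<n$, and $(x,y)=(S-S_j,S_j)$ if $m>n$. By $(b)$, the equation $x+\T y=0$ with $x,y\in U$ forces $y=0$ and hence $x=0$. So the receiver recovers $x$ and $y$, and adds them. The rate is at least $\min\{m,n,q/2\}-1/N$.

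\subsection{Proof of Upper Bound}

We first show that the outputs together determine every $\T X_i$. Suppose that all outputs vanish. Since $Y_i-Y_j=\pm(\I-\T)(X_i-X_j)$, all inputs equal the same signal $x$. This signal is annihilated by $\I+(L-1)\T$ if $m<n$, and by $(L-1)\I+\T$ if $m>n$. The map in question is either invertible or equal to $\T$, so $\T x=0$, as required.

Each $\T X_i$ is a link signal, and $S,S_2,\dots,S_L$ are mutually independent. By~\eqref{eq:link} and~\eqref{eq:fano},
\begin{align*}
(L-1)K'&\leq H(\T X_2,\dots,\T X_L\,|\,S)\\
&\leq H(Y_1,\dots,Y_L\,|\,S)\leq L(Nq-K').
\end{align*}
Thus $\Cc\leq Lq/(2L-1)$.

\begin{remark}
The argument in \cite[Claim 3]{SGG} recovers the full inputs $X_i$ from the outputs. That is not possible when $m>n$ and $p$ divides $L-1$, since equal inputs in $\ker\T$ then produce zero outputs. Working with $\T X_i$ covers this case as well. $\square$
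\end{remark}

\section{Discussion}

\subsection{Block Length}

The codes of~\cite{SGG} are explicit and use at most three channel uses, whereas our codebook is obtained by counting. Long blocks are not essential to our proof, however. Repeat the proof of Lemma~\ref{lem:code} over a field with $Q\geq3$ elements, with $N=t=3$ and $c=\max(3d,q)$. Both bad events are unchanged when $u$ is scaled, so it suffices to count lines. The failure probability is then less than
\begin{align*}
\frac{Q^{3d-c}+Q^{3q-3c}}{Q-1}\leq\frac{2}{Q-1}\leq1.
\end{align*}
For odd $p$, this attains the capacity in Theorem~\ref{thm:sym} exactly, with three channel uses. For $p=2$ it does so with six, because two binary uses form one use over $\F_4$.

\subsection{More Than Two Users}

For $L\geq3$, the bounds in Theorem~\ref{thm:L} differ when $q/2<\min(m,n)<q$. We do not close this gap. The involution in Lemma~\ref{lem:swap} is specific to two transmitters, and it is not clear what should replace it.

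\section{Conclusion}

We have proved the capacity theorem of Suh, Goela and Gastpar with one random subspace and one involution. The two terms of the capacity formula correspond to the two conditions on the subspace: no nonzero codeword is erased by the weak link, and no three codewords form a nonzero chain of shifts. The same approach gives their $L$-user bounds and the capacity of all 2-by-2 ADT networks.

\end{document}
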